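# Lie's second theorem for singular analytic pseudogroups, without a small divisor condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamran and Robart proved that the isotropy algebra of an involutive analytic Lie pseudogroup integrates to a regular analytic Lie group. We prove this for every closed Lie algebra of analytic vector field germs vanishing at the origin whose general element depends on finitely many arbitrary functions. Defining equations may be singular or absent, and small divisors may be arbitrarily small. For an arbitrary closed Lie algebra of such germs, an ideal of finite codimension integrates to an increasing union of regular analytic Lie groups.

## 1. Results

Let $\mathbb K=\mathbb R$ or $\mathbb C$. Let $G$ be the group of germs of analytic diffeomorphisms of $(\mathbb K^n,0)$. It is an analytic Lie group with chart $\varphi\mapsto\varphi-\mathrm{id}$ ([Pi], [KR1, Theorem 5.3]). Its Lie algebra $\mathfrak g$ consists of the germs of analytic vector fields vanishing at $0$, with the usual Silva (inductive limit) topology and the bracket $[X,Y]=DX\cdot Y-DY\cdot X$. The exponential map is the time-one flow.

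Write $X=\sum_{m\ge0}X_m$, with $X_m$ homogeneous of degree $m+1$. Put
$$\operatorname{ord}X=\min\{m:X_m\ne0\},\qquad j^NX=\sum_{m\le N}X_m,\qquad \|X\|_r=r^{-1}\sup_{B_r}|X|.$$
Here $B_r\subset\mathbb C^n$ is the open ball of radius $r$, and $\|X\|_r=\infty$ if $X$ does not extend to it. For a subalgebra $\mathfrak h\subset\mathfrak g$, the fields of order $\ge1$ form an ideal $\mathfrak h_1$ of codimension at most $n^2$. Let $G_1=\mathrm{id}+\mathfrak g_1$.

### Previous results

The exponential map of $G$ is not a local diffeomorphism, so the classical proof of Lie's second theorem does not apply.

Kamran and Robart integrated the isotropy algebras of flat transitive analytic Lie pseudogroups [KR1], and then of all analytic Lie pseudogroups with **involutive** defining equations [KR2]. They obtain a regular analytic Lie group charted by an infinite product of exponentials. This is the strongest general theorem I know for the problem. Its proof needs the following consequence of Malgrange's estimate [Ma1], valid in suitable coordinates [KR2, Lemma 1 and Proposition 4]:

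> **(M)** There is $K>0$ such that, for every $X\in\mathfrak h_1$ of order $d$, some $F\in\mathfrak h_1$ of order $d$ satisfies $F_d=X_d$ and $|F_{d+k}|'\le K^k|X_d|'$ for all $k$.

Here $|\sum c_{\alpha i}x^\alpha\partial_i|'=\max(\alpha!/|\alpha|!)|c_{\alpha i}|$.

In a singular setting, Hauser and Müller [HM1, HM2] treated automorphism groups in local analytic geometry by a rank theorem based on division of power series. For the general subalgebra problem see [Ne, GN].

### New results

Let $\mathcal O_p$ be the ring of convergent power series in $p$ variables.

**Definition.** A subspace $\mathfrak h\subset\mathfrak g$ is *parametrizable* if there are a continuous linear map $T:\mathcal O_p^q\to\mathfrak h$ with image of finite codimension, and an integer $c$, such that for all $N\ge1$ the jet $j^N(Tu)$ depends only on the Taylor coefficients of $u$ of degree $\le cN$.

For example, $T$ may be any analytic linear differential operator. We assume neither injectivity of $T$ nor any estimate for a right inverse. The condition is independent of coordinates.

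Call $\mathfrak h$ *formally closed* if it contains every $X\in\mathfrak g$ with $j^NX\in j^N\mathfrak h$ for all $N$. This implies that $\mathfrak h$ is closed. It holds for the solution space of any linear analytic differential system, singular or not.

**Theorem A.** *Let $\mathfrak h\subset\mathfrak g$ be a closed parametrizable Lie subalgebra.*

1. *There is a connected regular $\mathbb K$-analytic Lie group $H\subset G$ whose inclusion is analytic and identifies its topological Lie algebra with $\mathfrak h$. The subgroup $H$ and its smooth structure are unique.*
2. *There are finite-dimensional spaces $D_k\subset\mathfrak h_1$, $k\ge0$, such that every $X\in\mathfrak h_1$ is uniquely a convergent sum $\sum P_kX$ with $P_kX\in D_k$. The map*
$$X\longmapsto \exp(P_0X)\circ\exp(P_1X)\circ\cdots$$
*is an analytic diffeomorphism of all of $\mathfrak h_1$ onto a closed normal Lie subgroup $H_1$ of $H$, of codimension at most $n^2$.*
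3. *If $\mathfrak h$ is formally closed, every smooth map into $G$ with values in $H$ is smooth into $H$.*

Section 7 shows that Theorem A contains the theorem of [KR2]. It also applies to:

- all analytic singular foliations;
- all closed quasi-homogeneous subalgebras;
- the volume-preserving symmetries of any holomorphic function with an isolated critical point in at least three variables;
- algebras for which (M) fails in every coordinate system.

The next theorem has no hypothesis except closedness.

**Theorem B.** *Let $\mathfrak h\subset\mathfrak g$ be any closed subalgebra. There are regular analytic Lie groups $H^{(1)}\subset H^{(2)}\subset\dots\subset G_1$, with analytic inclusions and global charts by products of exponentials, whose Lie algebras have locally convex inductive limit $\mathfrak h_1$. Their union is the set of time-one maps of continuous time-dependent fields $[0,1]\to\mathfrak h_1$.*

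Small divisors enter only when we compare the topology of $H_1$ with that of $G$. Fix any norm on $\mathbb C^n$ and a radius $r_0$. Let $\Omega_N\in[1,\infty]$ be constants such that for every $X\in\mathfrak h_1$ there is $Y\in\mathfrak h_1$ with
$$j^NY=j^NX,\qquad \|Y\|_{r_0}\le\Omega_N\|j^NX\|_{r_0}.$$

**Theorem C.** *In Theorem A, suppose that some strictly increasing sequence of positive integers satisfies*
$$\sum_k\frac{\log N_{k+1}+\log\Omega_{N_k}}{N_k}<\infty.\tag{1}$$
*Then $H_1$ is closed in $G$ and carries the induced topology. It consists of all $\varphi\in G_1$ whose formal logarithm satisfies $j^N\log\varphi\in j^N\mathfrak h_1$ for every $N$.*

Under (M), $\Omega_N$ can be taken polynomial in $N$. For $N_k=2^k$, (1) is a Bruno condition. Taking $N_{k+1}=\lceil\exp\sqrt{N_k}\rceil$ shows that $\log\Omega_N=O(N/\log\cdots\log N)$ suffices, with any fixed number of logarithms.

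**Method.** The new step is Proposition 4. Instead of deriving a good basis from differential equations, we construct one by orthogonal projections, in Hilbert norms that vary with the order of vanishing. Its structure constants automatically grow at most linearly. The norms are a Hilbert space version of Nagumo's [Na]. The dyadic product of exponentials comes from [KR1, KR2].

## 2. Preliminaries

We work over $\mathbb C$. For $\mathbb K=\mathbb R$, apply the constructions to the complexification. They commute with conjugation, and the real statements follow by taking real points.

"Analytic" means continuous and holomorphic on complex lines. We write $\delta g=g'g^{-1}$, so that $\delta(ab)=\delta a+\operatorname{Ad}(a)\delta b$. A Lie group is *regular* if, for every smooth curve $\gamma$ on $[0,1]$ in its Lie algebra, the problem $\delta g=\gamma$, $g(0)=1$ has a solution, and $\operatorname{evol}\gamma=g(1)$ is smooth in $\gamma$. Solutions are always unique.

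We use the following standard facts.

- Silva spaces are complete bornological $k$-spaces whose bounded sets are relatively compact. Their closed subspaces are Silva spaces. A continuous linear bijection between Silva spaces is an isomorphism. A subset of $\mathfrak g$ is bounded exactly when some $\|\cdot\|_r$ is bounded on it.
- Let a symmetric subset $U\ni1$ of a group be an analytic manifold with analytic inversion. Let $V\subset U$ be a symmetric open neighbourhood of $1$ with analytic multiplication $V\times V\to U$. Then the group generated by $V$ is an analytic Lie group with $V$ as an open submanifold (see [Ne, §II.2]; the analytic case has the same proof).
- A Lie group extension of a regular Lie group by a regular Lie group is regular [Ne, §V.1].

For Banach spaces $V_d$, $d\ge1$, let $\Lambda(V)$ be the space of sequences $v=(v^d)$ with $\|v^d\|\le R^d$ for some $R$. Give it the seminorms
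$$p_w(v)=\sup_d w_d\|v^d\|,\qquad w_d>0,\quad w_d^{1/d}\to0.$$
A subset is bounded exactly when one $R$ works for all its elements. If the $V_d$ are finite-dimensional, this is the usual Silva topology. In particular, $\mathfrak g_1$ is such a space.

Call a map between sequence spaces *triangular* if its $d$-th component is a continuous polynomial in $v^1,\dots,v^d$.

**Lemma 1.** *A triangular map $F:\Lambda(V)\to\Lambda(W)$ that takes bounded sets to bounded sets is analytic.*

*Proof.* For each integer $R\ge1$ choose $\Theta(R)$ such that $\|F^d(v)\|\le\Theta(R)^d$ whenever $\|v^l\|\le R^l$ for all $l\le d$. On each complex line, the truncations of $F$ are polynomials converging locally uniformly to $F$. So $F$ is holomorphic on lines.

Given a point $v_0$ and a weight $w$, choose nondecreasing integers $R_d\to\infty$ with $\|v_0^d\|\le R_1^d/2$ and $\sup_d w_d\Theta(R_d)^d<\infty$. The set $\{v:\|v^d\|\le R_d^d\ \forall d\}$ is a neighbourhood of $v_0$, and $p_w\circ F$ is bounded on it. The Schwarz lemma on lines through $v_0$ gives continuity at $v_0$. ∎

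## 3. An abstract integration theorem

Let $(E_d,\nu_d)$, $d\ge1$, be finite-dimensional normed spaces. Put $\widehat E=\prod E_d$ and $F^d=\prod_{l\ge d}E_l$. Suppose that $\widehat E$ has a Lie bracket with $[F^d,F^l]\subset F^{d+l}$ and
$$\nu_f([\xi,\zeta]^f)\le(d+l)\,\nu_d(\xi)\,\nu_l(\zeta)\qquad(\xi\in E_d,\ \zeta\in E_l,\ f\ge d+l).\tag{2}$$

Let $\widehat A$ be the inverse limit of the simply connected nilpotent groups with Lie algebras $\widehat E/F^{d+1}$. Let $P_k$ be the projection onto $D_k=\bigoplus_{2^k\le d<2^{k+1}}E_d$, and put
$$\Phi(\xi)=\exp(P_0\xi)\exp(P_1\xi)\cdots\in\widehat A.$$
For $g\in\exp F^{2^k}$, the element $Z=P_k\log g$ is the only element of $D_k$ with $\exp(-Z)g\in\exp F^{2^{k+1}}$. Hence $\Phi:\widehat E\to\widehat A$ is bijective. By the Campbell–Hausdorff formula, $\log\circ\,\Phi$ and its inverse are triangular.

**Proposition 2.** *The set $A=\Phi(\Lambda(E))$ is a subgroup. With the global chart $\Phi^{-1}$, it is a regular analytic Lie group with Lie algebra $\Lambda(E)$. The map $\operatorname{evol}:C([0,1],\Lambda(E))\to A$ is defined and analytic.*

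For $t\ge1$ put $q_t(\xi)=\sum_d\nu_d(\xi^d)e^{-td}$. On each bounded subset of $\Lambda(E)$, $q_t\to0$ uniformly as $t\to\infty$.

We have $\sum_{f\ge m}e^{-tf}\le2e^{-tm}$ and $me^{-\eta m}\le1/(e\eta)$ for $\eta>0$. So (2) gives
$$q_{t+\eta}([\xi,\zeta])\le\eta^{-1}q_t(\xi)q_t(\zeta).$$
Applying this $m$ times with increment $\eta/m$, as in Ovsyannikov's method, gives
$$q_{t+\eta}((\operatorname{ad}\xi)^m\zeta)\le(m/\eta)^mq_t(\xi)^mq_t(\zeta).$$
Since $m^m\le e^mm!$, it follows that
$$q_t(\xi)\le\eta/6\quad\Longrightarrow\quad q_{t+\eta}(e^{\operatorname{ad}\xi}\zeta)\le2q_t(\zeta).\tag{3}$$

**Lemma 3.** *Let $\gamma:[0,1]\to\widehat E$ be piecewise continuous, with $\varepsilon=\int_0^1q_t(\gamma)\le1/6$. Let $g$ solve $\delta g=\gamma$, $g(0)=1$ in $\widehat A$. Then $q_{t+6}(\Phi^{-1}g(\tau))\le2\varepsilon$ for all $\tau$.*

*Proof.* Put $g_0=g$, and define recursively
$$\gamma_k=\delta g_k,\qquad Z_k(\tau)=\int_0^\tau P_k\gamma_k,\qquad g_{k+1}=\exp(-Z_k)g_k.$$
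Then
$$\gamma_{k+1}=e^{-\operatorname{ad}Z_k}\gamma_k-\int_0^1e^{-u\operatorname{ad}Z_k}P_k\gamma_k\,du.\tag{4}$$
By induction, $\gamma_k$ takes values in $F^{2^k}$. Hence $\Phi^{-1}g=\sum_k Z_k$.

Put $t_0=t$, $t_{k+1}=t_k+3\cdot2^{-k}$ and $\varepsilon_k=\int q_{t_k}(\gamma_k)$. We claim that $\varepsilon_k\le2^{-k}\varepsilon$. If this holds for $k$, then $q_{t_k}(Z_k)\le\varepsilon_k\le2^{-k}/6$. So (3) and (4) give
$$\int q_{t_k+2^{-k}}(\gamma_{k+1})\le4\varepsilon_k.$$
Since $\gamma_{k+1}\in F^{2^{k+1}}$, increasing the index by a further $2\cdot2^{-k}$ gains a factor $e^{-4}$. Thus $\varepsilon_{k+1}\le4e^{-4}\varepsilon_k\le\varepsilon_k/2$, which proves the claim.

Finally $t_k\le t+6$, so $\sum q_{t+6}(Z_k)\le\sum\varepsilon_k\le2\varepsilon$. ∎

Taking $\gamma$ piecewise constant, we obtain
$$\sum_{i=1}^m q_t(\xi_i)\le\tfrac16\quad\Longrightarrow\quad q_{t+6}\bigl(\Phi^{-1}(\exp\xi_1\cdots\exp\xi_m)\bigr)\le\tfrac13.\tag{5}$$

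*Proof of Proposition 2.* The map $(\xi,\zeta)\mapsto\Phi^{-1}(\Phi(\xi)\Phi(\zeta)^{-1})$ is triangular. Each of its components involves only finitely many exponential factors. Since $\sum_k q_t(P_k\xi)=q_t(\xi)$, (5) shows that it takes bounded sets to bounded sets. By Lemma 1, $A$ is an analytic Lie group. Projecting to the nilpotent quotients, where $d\Phi(0)$ is the identity, identifies its bracket with the given one.

As locally convex spaces, $C([0,1],\Lambda(E))=\Lambda\bigl((C([0,1],E_d))_d\bigr)$. Indeed, continuous curves are bounded, truncations converge uniformly on bounded sets, and the seminorms agree.

The map from $\gamma$ to the curve $\Phi^{-1}g$ is triangular, since it is given by iterated integrals. By Lemmas 3 and 1, it is an analytic self-map of this space.

In the chart, the integral form of the equation $g'=\gamma g$ holds in every component. Its integrand is a continuous curve in the complete space $\Lambda(E)$, so it holds in $\Lambda(E)$. Hence $g$ is a $C^1$ solution in $A$, and it is smooth if $\gamma$ is. ∎

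## 4. Orthogonal decomposition of a closed subalgebra

Give a homogeneous field the Hilbert–Schmidt norm of its symmetric coefficient tensor:
$$\Bigl|\sum c_{\alpha i}x^\alpha\partial_i\Bigr|^2=\sum\frac{\alpha!}{|\alpha|!}|c_{\alpha i}|^2.$$
For the Euclidean ball, $\|X_m\|_1\le|X_m|\le C_n^m\|X_m\|_1$ when $m\ge1$. Contraction of tensors is submultiplicative, and symmetrization is an orthogonal projection. Therefore
$$|DX_m\cdot Y_l|\le(m+1)|X_m||Y_l|\le2m|X_m||Y_l|\qquad(m\ge1).$$

For an integer $a\ge1$, let $\beta_a(m)=\binom{m+a-1}{m}$ be the coefficient of $z^m$ in $(1-z)^{-a}$. It increases with $a$, and
$$\sum_{m+l=k}\beta_a(m)\beta_b(l)=\beta_{a+b}(k),\qquad m^2\beta_a(m)\le a(a+1)\beta_{a+2}(m).\tag{6}$$
The inequality holds because $\beta_{a+2}(m)/\beta_a(m)=(m+a)(m+a+1)/(a(a+1))$.

Fix $r>0$. For $X\in\mathfrak g_1$ put
$$Q_a(X)^2=\sum_{m\ge1}\frac{r^{2m}|X_m|^2}{\beta_a(m)}.$$
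By Cauchy–Schwarz and (6),
$$|(DX\cdot Y)_k|^2\le4a(a+1)\beta_{a+b+2}(k)\sum_{m+l=k}\frac{|X_m|^2|Y_l|^2}{\beta_a(m)\beta_b(l)}.$$
Summing over $k$ gives $Q_{a+b+2}(DX\cdot Y)\le2(a+1)Q_a(X)Q_b(Y)$.

Now define $\nu_d=6Q_{3d-2}$. Since $(3d-2)+(3l-2)+2=3(d+l)-2$, we obtain
$$\nu_{d+1}\le\nu_d,\qquad \nu_{d+l}([X,Y])\le(d+l)\,\nu_d(X)\,\nu_l(Y).\tag{7}$$
Also $\beta_{3d-2}(m)\le2^{m+3d}\le16^m$ for $m\ge d$, so
$$|X_m|\le(4/r)^m\nu_d(X)\qquad(m\ge d).\tag{8}$$

Let $\mathfrak h$ be any closed subalgebra, and put
$$\mathcal H_d=\{X\in\mathfrak h_1:\operatorname{ord}X\ge d,\ \nu_d(X)<\infty\}.$$
By (8) and the closedness of $\mathfrak h$, this is a Hilbert space with norm $\nu_d$. Let $E_d$ be the orthogonal complement in $\mathcal H_d$ of $\{X:X_d=0\}$. Its nonzero elements have order exactly $d$, so it is finite-dimensional.

For $\xi\in\widehat E=\prod E_d$, let $\sigma\xi$ be the formal vector field $\sum_d\xi^d$. The map $\sigma$ is injective, and $\operatorname{ord}\sigma\xi\ge d$ exactly when $\xi\in F^d$.

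**Proposition 4.**

*(a) Every $Y\in\mathcal H_d$ equals $\sigma\xi$ for some $\xi\in F^d$ with $\nu_f(\xi^f)\le\nu_d(Y)$ for all $f$.*

*(b) The image $\sigma(\widehat E)$ is a Lie algebra, and the induced bracket on $\widehat E$ satisfies (2).*

*(c) The map $\sigma$ sends $\Lambda(E)$ continuously into $\mathfrak h_1$. For $\xi\in\Lambda(E)$, the series $\sum\xi^d$ converges in $\mathfrak h_1$.*

*Proof.* (a) Write $Y=\xi^d+Y'$ orthogonally in $\mathcal H_d$, with $\xi^d\in E_d$. Then $\nu_d(\xi^d)\le\nu_d(Y)$. Moreover $Y'\in\mathcal H_{d+1}$ and
$$\nu_{d+1}(Y')\le\nu_d(Y')\le\nu_d(Y).$$
Repeat with $Y'$.

(b) By (7), $[E_d,E_l]\subset\mathcal H_{d+l}$. Now (a) and (7) give (2). A general bracket is a formally convergent sum of such brackets.

(c) If $\nu_d(\xi^d)\le R^d$ with $R\ge1$, then (8) gives
$$|(\xi^d)_m|\le(4R/r)^m\qquad(m\ge d).\tag{9}$$
So $\sigma$ takes bounded sets to bounded subsets of $\mathfrak g_1$, and it is continuous by Lemma 1. The truncations of $\xi$ converge to $\xi$, and their images lie in the closed space $\mathfrak h_1$. ∎

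Proposition 2 now gives a Lie group $A$ with Lie algebra $\Lambda(E)$. The map $\sigma$ exponentiates to an injective homomorphism $\iota$ from $\widehat A$ to the group of formal diffeomorphisms.

**Lemma 5.** *The map $\iota$ restricts to an analytic homomorphism $A\to G_1$ with differential $\sigma$.*

*Proof.* Let $\xi$ range over a bounded set. By (9), there is $\rho>0$ with
$$\sum_k\|\sigma P_k\xi\|_\rho\le\sum_m m(4R\rho/r)^m\le\tfrac12.$$
A trajectory of a field $Y$ has speed at most $\rho\|Y\|_\rho$ while it stays in $B_\rho$. So all partial products of the maps $\exp(\sigma P_k\xi)$ send $B_{\rho/2}$ into $B_\rho$. By the Cauchy estimates, the triangular map $\xi\mapsto\iota\Phi(\xi)-\mathrm{id}$ takes bounded sets to bounded subsets of $\mathfrak g_1$. Apply Lemma 1. The differential is read off from finite jets. ∎

**Proposition 6.** *For a closed subalgebra $\mathfrak h$, the following are equivalent.*

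*(i) $\mathfrak h$ is parametrizable.*

*(ii) There is $\rho>0$ such that for every $X\in\mathfrak h_1$ there are a constant $C$ and fields $Y^{(N)}\in\mathfrak h_1$, $N\ge1$, with $j^NY^{(N)}=j^NX$ and $\|Y^{(N)}\|_\rho\le C^N$.*

*(iii) For all sufficiently small $r$, the map $\sigma:\Lambda(E)\to\mathfrak h_1$ is a topological isomorphism.*

*Proof.* (i)⇒(ii). Write $X=Tu+V$, with $V$ in a fixed finite-dimensional complement of the image of $T$. The power series whose coefficients have absolute sum at most $1$ form a bounded set. Choose $\rho$ so that $\|\cdot\|_\rho$ is bounded on its image under $T$ and finite on the complement.

The Taylor polynomial $u^{(N)}$ of $u$ of degree $cN$ has absolute coefficient sum at most $C_1^N$, with $C_1$ depending on $u$. Take $Y^{(N)}=Tu^{(N)}+V$.

(ii)⇒(iii). For small $r$, we have $\nu_d\le\nu_1\le\mathrm{const}\cdot\|\cdot\|_\rho$. Put $Y^{(0)}=0$. Then $Y^{(d)}-Y^{(d-1)}$ lies in $\mathcal H_d$ and has norm at most $C_2^d$. These fields sum formally to $X$. Proposition 4(a) gives $X=\sigma\xi$ with
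$$\nu_f(\xi^f)\le\sum_{d\le f}C_2^d.$$
Thus $\sigma$ is a continuous linear bijection between Silva spaces.

(iii)⇒(i). The Hilbert space of homogeneous fields of order $d$ has dimension at least $\dim E_d$. Map it onto $E_d$ by an orthogonal projection followed by an isometry. Together these maps give a continuous triangular surjection $\mathfrak g_1\to\Lambda(E)$. Compose it with $\sigma$ and with the projection $\mathcal O_n^n\to\mathfrak g_1$. ∎

## 5. Proofs of Theorems A and B

We use the following *lifting argument*. Let $f$ be a smooth map into $G$, defined on a convex neighbourhood of $0$ in a locally convex space. By uniqueness of curves with given logarithmic derivative,
$$f(u)=\operatorname{evol}\bigl(\tau\mapsto(\delta f)_{\tau u}(u)\bigr)\,f(0).\tag{10}$$
Let $K\subset G$ be a regular Lie group with smooth inclusion, whose Lie algebra is a closed subalgebra $\mathfrak k\subset\mathfrak g$ with the induced topology. If $\delta f$ takes values in $\mathfrak k$ and $f(0)\in K$, then (10) shows that $f$ is smooth into $K$. If moreover $f$ is analytic and the evolution map of $K$ is analytic, then $f$ is analytic into $K$. These conclusions extend to connected domains.

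### Proof of Theorem A

Choose $r$ as in Proposition 6(iii), and put $H_1=\iota(A)$. This is a regular analytic Lie group with Lie algebra $\mathfrak h_1$, analytic evolution map, and the global chart of part 2. It remains to add the linear parts.

*Step 1: invariance of $\mathfrak h$.* Let $g(\tau)$ be an analytic curve in $G$ with $g(0)=\mathrm{id}$ and $\delta g\in\mathfrak h$. For $Y\in\mathfrak h$, the analytic curve
$$y(\tau)=\operatorname{Ad}(g(\tau)g(\tau_0)^{-1})Y$$
satisfies $y'=[\delta g,y]$. By induction, all its derivatives at $\tau_0$ lie in $\mathfrak h$. Hence every continuous functional vanishing on $\mathfrak h$ vanishes on $y$. By Hahn–Banach, $y$ stays in $\mathfrak h$.

Since $\tau_0$ is arbitrary, $\operatorname{Ad}(g(\tau))\mathfrak h=\mathfrak h$. This applies to the curves $\exp(\tau X)$ with $X\in\mathfrak h$, and to $\iota\Phi(\tau\xi)$. So $\exp\mathfrak h$ and $H_1$ preserve $\mathfrak h$.

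*Step 2: construction of $H$.* Let $\mathfrak l\subset\mathfrak{gl}_n$ be the algebra of linear parts of $\mathfrak h$, and let $s:\mathfrak l\to\mathfrak h$ be a linear section. Put $e(a)=\exp(sa)$. This map is analytic, by holomorphic dependence of flows on parameters. By Step 1,
$$(\delta e)_a(b)=\int_0^1\operatorname{Ad}(\exp\tau sa)\,sb\,d\tau\in\mathfrak h.$$

Let $*$ be the local Campbell–Hausdorff product on $\mathfrak l$. Consider
$$c(a,u)=e(a)\,u\,e(-a),\qquad f(a,b)=e(-(a*b))\,e(a)\,e(b).$$
The first map is defined on $\mathfrak l\times H_1$, and the second near $0$ in $\mathfrak l\times\mathfrak l$. Both are analytic with values in $G_1$. By Step 1 and the product rule, their logarithmic derivatives lie in $\mathfrak h\cap\mathfrak g_1=\mathfrak h_1$. By the lifting argument, both are analytic into $H_1$.

Let $W\subset\mathfrak l$ be a small ball about $0$. Taking linear parts shows that $(a,u)\mapsto e(a)u$ is injective on $W\times H_1$. In these coordinates,
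$$(a,u)(b,v)=\bigl(a*b,\ f(a,b)\,c(-b,u)\,v\bigr),\qquad (a,u)^{-1}=\bigl(-a,\ c(a,u^{-1})\bigr)$$
for small $a,b$. These operations are analytic. They therefore define a connected analytic Lie group $H\subset G$ with Lie algebra $s(\mathfrak l)\oplus\mathfrak h_1=\mathfrak h$.

In this chart $H_1$ is given by $a=0$. So $H_1$ is a closed normal Lie subgroup, and $H$ is a Lie group extension of the finite-dimensional group $H/H_1$ by $H_1$. Hence $H$ is regular.

*Step 3: uniqueness.* If $H'$ is another such group, the lifting argument makes the inclusion of $H'$ smooth into $H$, and the inclusion of $H$ smooth into $H'$.

*Step 4: part 3.* Let $f$ be smooth into $G$ with values in $H$. Then $j^Nf$ takes values in the connected Lie subgroup of the finite-dimensional jet group with Lie algebra $j^N\mathfrak h$. In finite dimensions, a smooth curve lying in a connected Lie subgroup is smooth into that subgroup. So $j^N\delta f\in j^N\mathfrak h$ for all $N$. Formal closedness gives $\delta f\in\mathfrak h$, and the lifting argument applies. ∎

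### Proof of Theorem B

Apply Section 4 with $r=1/j$. This gives Lie algebras $\mathfrak a_j=\Lambda(E^{(j)})$, continuously injected into $\mathfrak h_1$, and Lie groups $H^{(j)}\subset G_1$.

The norms $\nu_d$ decrease as $j$ increases. So Proposition 4(a) and Lemma 1 give continuous inclusions $\mathfrak a_j\subset\mathfrak a_{j+1}$. Apply (10) to the global chart of $H^{(j)}$, using the analytic evolution map of $H^{(j+1)}$. This shows that $H^{(j)}\subset H^{(j+1)}$, with analytic inclusion.

A bounded subset of $\mathfrak h_1$ is $\nu_1$-bounded for large $j$. By Proposition 4(a), it is then bounded in $\mathfrak a_j$. Since $\mathfrak h_1$ is bornological, it is the inductive limit of the $\mathfrak a_j$.

A continuous curve $[0,1]\to\mathfrak h_1$ is bounded in some $\mathfrak a_j$. Its components depend linearly on finite jets, so they are continuous. It is therefore continuous in $\mathfrak a_j$, and its time-one map lies in $H^{(j)}$. Conversely, $\iota\Phi(\xi)$ is the endpoint of the curve $\iota\Phi(\tau\xi)$, whose logarithmic derivative lies in $\mathfrak h_1$. ∎

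## 6. Proof of Theorem C

Let $\Gamma$ be the set of $\varphi\in G_1$ with $j^N\log\varphi\in j^N\mathfrak h_1$ for all $N$. It is a closed subgroup containing $H_1$. We show that every compact subset of $\Gamma$ lies in a compact subset of $H_1$. Then $H_1=\Gamma$, and the inclusion $H_1\to G_1$ is proper. Since $G_1$ is a $k$-space, the inclusion is then a closed embedding.

We use the Cauchy inequality $\|Z_m\|_\rho\le\|Z\|_\rho$ and the Schwarz inequality
$$\|Z\|_s\le(s/\rho)^N\|Z\|_\rho\qquad(s\le\rho,\ \operatorname{ord}Z\ge N).$$

We may take $N_0=1$; the constant $\Omega_{N_0}$ will not be used. For $\varphi$ in a compact subset of $\Gamma$, there is a common $\rho_0\le r_0$ with $\|\varphi-\mathrm{id}\|_{\rho_0}\le1$. Starting from $\varphi_0=\varphi$, we construct $\varphi_k\in\Gamma$ with
$$\operatorname{ord}(\varphi_k-\mathrm{id})\ge N_k,\qquad\|\varphi_k-\mathrm{id}\|_{\rho_k}\le1.$$

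Write $Z=\varphi_k-\mathrm{id}$, $N=N_k$, $M=N_{k+1}$ and $\varepsilon=1/(16M^2)$. Put
$$s=\rho_k\varepsilon^{1/N},\quad s_1=s\Bigl(1-\frac1{4M}\Bigr),\quad s_2=s_1(4M\Omega_M)^{-1/M},\quad\rho_{k+1}=(1-7\varepsilon)s_2.$$
By the Schwarz inequality, $\|Z\|_s\le\varepsilon$.

*A truncated logarithm.* Let $\Delta F=F\circ\varphi_k-F$. For $\rho\le s$, the Schwarz lemma applied to $\lambda\mapsto F(x+\lambda Z(x))-F(x)$ on $|\lambda|<4$ gives
$$\sup_{B_{\rho-4\varepsilon s}}|\Delta F|\le\tfrac12\sup_{B_\rho}|F|.$$
Hence the field
$$X=\sum_{i=1}^M\frac{(-1)^{i-1}}i\Delta^{i-1}Z$$
satisfies $\|X\|_{s_1}\le3\varepsilon$. Since $\Delta$ raises the order and $\log\varphi_k=\log(1+\Delta)\,\mathrm{id}$, we have $j^MX=j^M\log\varphi_k\in j^M\mathfrak h_1$.

*A lift to $\mathfrak h_1$.* Choose $Y\in\mathfrak h_1$ with $j^MY=j^MX$ and $\|Y\|_{r_0}\le\Omega_M\|j^MX\|_{r_0}$. The Cauchy inequality gives
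$$\|j^MX\|_{r_0}\le3\varepsilon M(r_0/s_1)^M,\qquad\|X-j^MX\|_{s_1}\le6\varepsilon M.$$
The field $Y-j^MX$ has order greater than $M$, so $\|Y-j^MX\|_{s_1}\le6\varepsilon M\Omega_M$. Thus $\|Y-X\|_{s_1}\le12\varepsilon M\Omega_M$. Another use of the Schwarz inequality gives $\|Y-X\|_{s_2}\le3\varepsilon$, so $\|Y\|_{s_2}\le6\varepsilon$.

Put $Y^{(k)}=Y$ and $\varphi_{k+1}=\exp(-Y)\circ\varphi_k\in\Gamma$. This map differs from the identity at order greater than $M$. It moves points of $B_{\rho_{k+1}}$ by at most $7\varepsilon s_2\le\rho_{k+1}$. This completes the induction.

*Convergence.* By (1), $\sum_k\log(\rho_k/\rho_{k+1})<\infty$. So the radii, which do not depend on $\varphi$, decrease to some $\rho_\infty>0$, and $\|Y^{(k)}\|_{\rho_\infty}\le N_{k+1}^{-2}$.

By Proposition 6(iii), the elements $N_{k+1}^2\sigma^{-1}Y^{(k)}$ lie in a fixed bounded subset of $\Lambda(E)$. Hence $\sum_kq_t(\sigma^{-1}Y^{(k)})\le1/6$ for some $t$ independent of $\varphi$.

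By (5), the chart coordinates of $\exp Y^{(0)}\circ\cdots\circ\exp Y^{(k)}$ satisfy $q_{t+6}\le1/3$. These products have the same $N_{k+1}$-jet as $\varphi$, so each coordinate is eventually constant in $k$. Therefore $\varphi=\iota\Phi(\xi)$ with $\xi$ in the compact set $\{q_{t+6}\le1/3\}$. ∎

## 7. Scope of the theorems

**7.1. Involutive pseudogroups.** Assume (M). Put $r_0=1/(3K)$ and $p(X)=\sum_m|X_m|'r_0^m$. The lifts in (M) satisfy $p(F-F_d)\le p(F_d)/2$.

Given $X\in\mathfrak h_1$, subtract such lifts successively in orders $1,\dots,N$. Their sum $Y$ satisfies $j^NY=j^NX$. If $S$ is the sum of the $p$-norms of their leading terms, then $p(j^NX)\ge S/2$ and $p(Y)\le3S/2$. Hence $p(Y)\le3p(j^NX)$.

For the $\ell^1$ norm on $\mathbb C^n$, the multinomial theorem and the Cauchy estimates give
$$n^{-1}\|X_m\|_1\le|X_m|'\le(m+2)^n\|X_m\|_1.$$
So we can take $\Omega_N=3nN(N+2)^n$. Both Proposition 6(ii) and (1) follow. Thus Theorems A and C apply to all the isotropy algebras of [KR2].

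**7.2. Singular foliations.** An $\mathcal O_n$-submodule of $\mathfrak g$ is finitely generated, hence parametrizable. It is formally closed by Krull's intersection theorem. So Theorem A applies to every submodule closed under brackets. In particular, it applies to the fields of any analytic singular foliation that vanish at a given point.

**7.3. Quasi-homogeneous algebras.** Let $\mathfrak h$ be closed and invariant under the maps $x_i\mapsto t^{w_i}x_i$, $0<t\le1$, where the $w_i$ are positive integers. Expanding in $t$ and applying Hahn–Banach shows that $\mathfrak h$ contains the weighted homogeneous components of its elements. Truncation at weighted degree $(N+1)\max w_i$ then gives Proposition 6(ii). This covers every quasi-homogeneous Lie equation, however singular.

**7.4. Volume-preserving symmetries of a function.** Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$, $n\ge3$, have an isolated critical point, and let $\omega$ be a volume form. The algebra
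$$\mathfrak h=\{X\in\mathfrak g:Xf=0,\ L_X\omega=0\}$$
is formally closed. Its equations degenerate at $0$, and it is not an $\mathcal O_n$-module.

For $X\in\mathfrak h$, the form $\alpha=i_X\omega$ satisfies $d\alpha=0$ and $df\wedge\alpha=0$. The Poincaré lemma and exactness of the Koszul complex give $\alpha=d\gamma=df\wedge\eta$. The relative de Rham complex of germs $\Omega^\bullet/df\wedge\Omega^{\bullet-1}$ is exact in degrees $1,\dots,n-2$ ([Br], [Ma2]). Hence $\gamma=d\theta'+df\wedge\theta$, and
$$i_X\omega=-df\wedge d\theta,\qquad\theta\in\Omega^{n-3}.$$
Conversely, every $\theta$ defines an element of $\mathfrak h$. So $\mathfrak h$ is the image of a differential operator, and Theorem A applies. No quasi-homogeneity of $f$ is needed.

**7.5. Arbitrarily small divisors.** On $\mathbb K^4$, let $L=x\partial_x-\lambda y\partial_y$ with $\lambda>0$ irrational. Consider the fields
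$$(Lu)\,z\partial_z+xu\,w\partial_w+z^2v\,\partial_z,\qquad u\in\mathbb K\{x,y\},\quad v\in\mathbb K\{x,y,z\}.$$
They form a parametrizable Lie algebra. It is closed, being defined by linear relations that each involve finitely many Taylor coefficients. So Theorem A applies for every $\lambda$.

Take $u=x^ay^b$, $v=0$ and $N=a+b$. The $N$-jet of this field is $(a-\lambda b)x^ay^bz\partial_z$. Every element of the algebra with this jet contains the term $x^{a+1}y^bw\partial_w$. For each norm and radius, it follows that $\Omega_N\ge\kappa^N/|a-\lambda b|$ with some $\kappa>0$.

For a suitable Liouville number $\lambda$, this gives $\limsup\Omega_N^{1/N}=\infty$ at every radius. If (M) held in some analytic coordinates, 7.1 and the Cauchy estimates would give $\Omega_N\le C^N$ at some radius in the original ones. So (M) fails in every coordinate system.

**7.6. What is not proved.** Some closed subalgebras are not parametrizable. Consider the fields $u(x,t)\partial_z$ with $u(0)=0$ and
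$$(1-xt\partial_t)\partial_xu=t\partial_tu.$$
The convergent solutions are the finite sums $\sum_{k\ge1}c_kt^k/(1-kx)$. Those holomorphic on a given ball form a finite-dimensional space, so Proposition 6(ii) fails.

Theorem B applies to such algebras. I do not know whether its union of Lie groups always has a Lie group structure modelled on $\mathfrak h_1$. Nor do I know whether (1) can be dropped from Theorem C for formally closed $\mathfrak h$.
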